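\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}

\begin{document}

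\title{On quantum Schubert calculus and orbifold products for $G/P$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a ``quantum to classical'' principle for flag varieties $G/P$ of all Lie types. Three elements of finite order in a maximal compact subgroup of $G$, with product one, assign an energy to every three-point Gromov-Witten invariant. We show that an invariant of energy zero, cohomological or $K$-theoretic, is a classical intersection number on the common fixed locus of the three elements. Hence the quantum product degenerates, compatibly with Schubert bases, to the orbifold product attached to any finite subgroup of $G$. In Lie type $A$ we deduce a positive rule for the invariants of energy zero, and a closed formula for complete flags.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology ring of the variety $F\ell_n$ of complete flags in $\C^n$ has a basis of Schubert classes $\sigma^w$, $w\in S_n$, represented by the Schubert polynomials $\mathfrak{S}_w$. Its quantum deformation is governed by the Gromov-Witten invariants
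$$N_d(\bw)=\langle \sigma^{w_1},\sigma^{w_2},\sigma^{w_3}\rangle_d,\qquad \bw=(w_1,w_2,w_3),$$
which count rational curves of degree $d=(d_1,\dots,d_{n-1})$ meeting three Schubert varieties in general position. The same numbers are defined for every homogeneous variety $G/P$, and the main problem of quantum Schubert calculus is to find a positive formula for them. For $F\ell_n$ and $d=0$, such formulas were recently given by Spink and Tewari \cite{SpTe}, Lam \cite{Lam}, and Hodges and Yin \cite{HoYi}. The last of these places the classical structure constants in the counting class $\#\mathrm{P}$.

It is therefore of particular interest to know which invariants of positive degree are classical intersection numbers. Three mechanisms have been used.
\begin{enumerate}
\item For Grassmannians and other cominuscule varieties, one replaces a curve by its kernel and span \cite{BKT,CMP1,BuMi}.
\item For $G/B$, each fibration with fiber $\PP^1$ gives an inequality on the degree, and an identity between invariants when the inequality is an equality. This is due to Leung and Li \cite{LeLi1,LeLi2}, and to Huang and Li \cite{HuLi} in the equivariant setting.
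\item The center of $G$ acts on quantum cohomology \cite{Seidel,AgWo,Bel1,CMP2}, and it carries certain invariants to degree zero.
\end{enumerate}
In this paper we show that the center in (3) can be replaced by arbitrary elements of finite order. The classical numbers then live on the fixed loci of these elements.

Let us begin with the outcome for $F\ell_n$. Put $d_0=d_n=0$. We call $(\bw,d)$ \emph{tight} if there are three sequences of rational numbers $\theta_j(1)\geq\dots\geq\theta_j(n)\geq\theta_j(1)-1$ such that
\begin{equation}\label{eqtight}
\theta_1(w_1(i))+\theta_2(w_2(i))+\theta_3(w_3(i))=d_{i-1}-d_i\qquad (1\leq i\leq n).
\end{equation}

\medskip
\noindent\textbf{Theorem \ref{thmformula}.} {\itshape If $(\bw,d)$ is tight and $\sum_j\ell(w_j)=\binom n2+2\sum_i d_i$, then
$$N_d(\bw)=\partial_{\mathcal{B}}\Big(\prod_{(i,i')\in O}(x_i-x_{i'})\ \prod_{j=1}^3\ \prod_{I\in\mathcal{B}_j}\mathfrak{S}_{\pi_{j,I}}(x_I)\Big).$$}

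\noindent The set partitions $\mathcal{B}_j$, the permutations $\pi_{j,I}$, the set $O$ and the divided difference operator $\partial_{\mathcal{B}}$ are read off from a solution of \eqref{eqtight}; see Definition \ref{defdata}. The formula leads to a positive rule.

\medskip
\noindent\textbf{Theorem \ref{thmpositive}.} {\itshape Every tight Gromov-Witten invariant of a $k$-step flag variety of type $A$ is an explicit sum of products of classical structure constants of flag varieties with at most $k$ steps. The function which equals $N_d(\bw)$ on tight data for $F\ell_n$, and equals $0$ on all other data, belongs to $\#\mathrm{P}$.}

\medskip
\noindent For example, in $F\ell_8$ we obtain
$$\langle\sigma^{57132468},\sigma^{73845162},\sigma^{51376248}\rangle_{(1,1,1,1,1,0,0)}=2$$
as an intersection number of four divisors on $(\PP^1)^4$. No symmetry from the center carries this invariant to degree zero.

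Both theorems come from a result for $X=G/P$ of arbitrary Lie type, with $G$ simply connected. Let $K\subset G$ be a maximal compact subgroup. An element $a\in K$ of finite order determines a point $\theta(a)$ of the fundamental alcove. Its fixed locus $X^a$ is a disjoint union of flag varieties, and the Schubert classes $\tau_a^w$ of $X^a$ have the same index set as those of $X$. Given $a_1,a_2,a_3\in K$ of finite order with $a_1a_2a_3=1$, we define the \emph{energy}
$$\mathcal{E}=d+\sum_{j=1}^3[w_j^{-1}\theta(a_j)]\in H_2(X,\Q).$$
In general, ``tight'' means that $\mathcal{E}=0$ for some such triple. The common fixed locus $Z$ of the $a_j$ carries an explicit vector bundle $\cR$.

\medskip
\noindent\textbf{Theorem \ref{thmmain}.} {\itshape The invariant $N_d(\bw)$ vanishes unless $\mathcal{E}$ is effective. If $\mathcal{E}=0$, then
$$N_d(\bw)=\int_Z c_{\mathrm{top}}(\cR)\,\tau_{a_1}^{w_1}\tau_{a_2}^{w_2}\tau_{a_3}^{w_3}.$$
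The corresponding statements hold for $K$-theoretic Gromov-Witten invariants.}

\medskip
\noindent The right-hand side is a structure constant of the orbifold product of Chen and Ruan \cite{ChRu}, in the form given by Fantechi and G\"ottsche \cite{FaGo}. In Theorem \ref{thmring} we conclude that, after the Schubert classes are rescaled by fractional powers of $q$, the quantum product tends to the orbifold product as $q\to0$. In the same way, quantum $K$-theory degenerates to the stringy $K$-theory of Jarvis, Kaufmann and Kimura \cite{JKK}.

The closest earlier work is that of Teleman and Woodward \cite{TeWo}. In cohomology, the vanishing statement in Theorem \ref{thmmain} is their inequality for the multiplicative eigenvalue problem (see \cite{AgWo} for type $A$). We also borrow their passage to equivariant bundles on a branched cover, in the parahoric form of \cite{BaSe}. Our contribution is the evaluation of the invariant when the inequality is an equality. The interesting case is that of points on the walls of the alcove, where the fixed loci have positive dimension. The idea that fixed points give the leading term of a quantum operation appears for circle actions in \cite{McTo}. Orbifold products for torus actions, including those on flag varieties, were studied in \cite{GHK}.

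We do not obtain a positive rule in all degrees. There are nonzero invariants which are not tight (Example \ref{exnontight}), and our results concern non-equivariant invariants only.

Section 2 treats $G/P$ of general Lie type. Section 3 contains the applications in type $A$. In the appendix we use Theorem \ref{thmring} to recover the description, due to Belkale and Postnikov, of the lowest term of a quantum product on a Grassmannian.

\section{Invariants of energy zero and the orbifold product}

In this section we compute all Gromov-Witten invariants of energy zero, and we express the answer in terms of rings.

\subsection{Preliminaries}
Let $G$ be a simply connected complex simple group, with a maximal torus $T$ and opposite Borel subgroups $B$ and $B^-$ containing it. Let $K$ be a maximal compact subgroup such that $K\cap T$ is a maximal torus of $K$. We write $R\supset R^+$ for the roots and the positive roots, $W$ for the Weyl group, and $Q^\vee$ for the coroot lattice. The cocharacter of $T$ given by $\lambda\in Q^\vee$ is written $s\mapsto s^\lambda$.

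Let $P\supset B$ be a parabolic subgroup, $X=G/P$, and $W^P$ the set of shortest representatives of $W/W_P$. The Schubert variety $X^w=\overline{B^-wP/P}$ defines classes $\sigma^w\in H^*(X)$ and $\cO^w\in K(X)$. For each fundamental weight $\omega_i$ which is a character of $P$, let $L_i$ be the pullback of $\cO(1)$ under the map from $X$ to the space of lines in the irreducible representation $V_{\omega_i}$. We identify $H_2(X,\Z)$ with $Q^\vee/Q^\vee_P$, so that $L_i$ pairs with it as $\omega_i$ does. The image of $\lambda\in Q^\vee\otimes\Q$ in $H_2(X,\Q)$ is denoted by $[\lambda]$. A class is \emph{effective} if it pairs nonnegatively with every $L_i$.

For $\bw\in(W^P)^3$ and $d\in H_2(X,\Z)$, put
$$N_d(\bw)=\int_{\overline{M}_{0,3}(X,d)}\prod_j\ev_j^*\sigma^{w_j},\qquad I_d(\bw)=\chi\Big(\overline{M}_{0,3}(X,d),\prod_j\ev_j^*\cO^{w_j}\Big).$$
Both are zero if $d$ is not effective. Let $\langle\!\langle\cdot,\cdot,\cdot\rangle\!\rangle$ be the trilinear form on $H^*(X)$, respectively $K(X)$, whose values on Schubert classes are $\sum_d N_d(\bw)q^d$, respectively $\sum_d I_d(\bw)q^d$. In both theories the quantum product is characterized by
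\begin{equation}\label{eqproduct}
\langle\!\langle\alpha\star\beta,1,\gamma\rangle\!\rangle=\langle\!\langle\alpha,\beta,\gamma\rangle\!\rangle.
\end{equation}

Fix distinct points $p_1,p_2,p_3\in\PP^1$. For a triple of flags $F=(g_jB^-)\in(G/B^-)^3$, let
$$M(F)=\bigcap_j\ev_j^{-1}(g_jX^{w_j})\subset\overline{M}_{0,3}(X,d).$$
Let $M^\circ(F)$ be the open subset consisting of the maps $x:\PP^1\to X$ with $x(p_j)\in g_jB^-w_jP/P$ for all $j$. The following is a standard consequence of Kleiman's theorem; see \cite{FuPa}, \cite[\S4]{BuMi} and \cite[\S\S2--3]{BCMP}.

\begin{prop}\label{propgeneral}
Given $\bw$ and $d$, there is a $G$-stable dense open subset $\Omega\subset(G/B^-)^3$ such that the following hold for $F\in\Omega$. The projective scheme $M(F)$ has rational singularities, and $M^\circ(F)$ is dense in it. Moreover $I_d(\bw)=\chi(\cO_{M(F)})$, and $N_d(\bw)$ is the number of isolated points of $M(F)$.
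\end{prop}

We turn to fixed loci. The closed fundamental alcove is
$$A=\{\theta\in Q^\vee\otimes\mathbb{R}\mid 0\leq\beta(\theta)\leq1\text{ for all }\beta\in R^+\}.$$
Put $e(\theta)=\exp(-2\pi\sqrt{-1}\,\theta)$. An element $a\in K$ of finite order is conjugate to $e(\theta)$ for a unique $\theta=\theta(a)\in A$, and this point is rational. The centralizer $G_\theta$ of $e(\theta)$ is connected and reductive, by Steinberg's theorem. Its roots are the $\beta\in R$ with $\beta(\theta)\in\Z$. Among them, the roots in
\begin{equation}\label{eqborel}
\{\beta\in -R^+\mid\beta(\theta)=0\}\cup\{\beta\in R^+\mid\beta(\theta)=1\}
\end{equation}
are those which are positive on $\theta-\theta'$, for $\theta'$ in the interior of $A$. They therefore define a Borel subgroup $B_\theta\supset T$ of $G_\theta$.

Each component of $X^{e(\theta)}$ is a flag variety of $G_\theta$. By the Bruhat decomposition, $X^{e(\theta)}$ is the disjoint union of the orbits $B_\theta wP/P$, $w\in W^P$. Choose $k\in G$ with $a=k\,e(\theta)k^{-1}$, and put
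$$Y_a^w=k\cdot\overline{B_\theta wP/P}\subset X^a.$$
These Schubert varieties give bases $\{\tau_a^w\}$ of $H^*(X^a)$ and $\{\cO_a^w\}$ of $K(X^a)$. The bases do not depend on $k$, because $G_\theta$ is connected.

\subsection{Main results}
We call $\ba=(a_1,a_2,a_3)\in K^3$ \emph{admissible} if each $a_j$ has finite order and $a_1a_2a_3=1$. The group $H$ generated by the $a_j$ is allowed to be infinite. Its fixed locus $Z=X^H$ is smooth and projective, and may be disconnected or empty.

Let $U$ be a unitary representation of $H$. Write the eigenvalues of $a_j$ on $U$ as $\exp(2\pi\sqrt{-1}\mu)$ with $0\leq\mu<1$, and let $\age_U(a_j)$ be the sum of these numbers $\mu$. Put
$$h(U)=\sum_{j=1}^3\age_U(a_j)-\dim U+\dim U^H.$$
This is a nonnegative integer, by Lemma \ref{lemmaunitary} below.

\begin{defn}
Write $TX|_Z=\bigoplus_U U\otimes\mathcal{N}_U$, where $U$ runs over irreducible representations of $H$. The \emph{obstruction bundle} of $\ba$ is $\cR=\bigoplus_U\mathcal{N}_U^{\oplus h(U)}$. The \emph{energy} of $(\bw,d)$ with respect to $\ba$ is
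$$\mathcal{E}=d+\sum_{j=1}^3[w_j^{-1}\theta(a_j)]\in H_2(X,\Q).$$
We say that $(\bw,d)$ is \emph{tight} if $\mathcal{E}=0$ for some admissible triple.
\end{defn}

Restrictions of classes to $Z$ will be left implicit. Here is our main theorem.

\begin{thm}\label{thmmain}
Let $\ba$ be admissible, $\bw\in(W^P)^3$ and $d\in H_2(X,\Z)$.
\begin{enumerate}
\item If $\mathcal{E}$ is not effective, then $N_d(\bw)=I_d(\bw)=0$.
\item If $\mathcal{E}=0$, then
$$N_d(\bw)=\int_Z c_{\mathrm{top}}(\cR)\prod_{j=1}^3\tau_{a_j}^{w_j},\qquad I_d(\bw)=\chi\Big(Z,\ \lambda_{-1}(\cR^\vee)\prod_{j=1}^3\cO_{a_j}^{w_j}\Big).$$
\end{enumerate}
\end{thm}

Now suppose that $a,b,ab\in K$ have finite order. Form $Z$ and $\cR$ for the triple $(a,b,(ab)^{-1})$, and let $i:Z\to X^{ab}$ be the inclusion. The \emph{orbifold product} of $\alpha\in H^*(X^a)$ and $\beta\in H^*(X^b)$ is
$$\alpha\circ\beta=i_*\big(c_{\mathrm{top}}(\cR)\,\alpha\beta\big)\in H^*(X^{ab}).$$
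In $K$-theory, $c_{\mathrm{top}}(\cR)$ is replaced by $\lambda_{-1}(\cR^\vee)$. When $a$ and $b$ range over a finite group, these are the products of \cite{FaGo} and \cite{JKK}.

Choose $m$ such that $m\theta(a),m\theta(b),m\theta(ab)\in Q^\vee$. Let $\Lambda$ be the ring of integral power series in the variables $q_i^{1/m}$, and $\mathfrak{m}$ the ideal generated by these variables. We extend the scalars of the quantum rings to $\Lambda[q_i^{-1}]$, and define linear maps by
$$\Psi_a(\tau_a^w)=q^{[w^{-1}\theta(a)]}\sigma^w,\qquad\Psi_a(\cO_a^w)=q^{[w^{-1}\theta(a)]}\cO^w.$$
Let $\mathcal{F}_a$ be the $\Lambda$-span of the image of $\Psi_a$.

\begin{thm}\label{thmring}
In both $QH^*(X)$ and $QK(X)$ we have $\mathcal{F}_a\star\mathcal{F}_b\subset\mathcal{F}_{ab}$, and
$$\Psi_a(\alpha)\star\Psi_b(\beta)\equiv\Psi_{ab}(\alpha\circ\beta)\pmod{\mathfrak{m}\mathcal{F}_{ab}}.$$
In particular, let $H\subset K$ be a finite subgroup, and choose one $m$ for all its elements. Then $\bigoplus_{a\in H}\mathcal{F}_a\,a$ is a $\Lambda$-subalgebra of the group algebra of $H$ over the quantum ring. Its reduction modulo $\mathfrak{m}$ is the orbifold ring $\bigoplus_{a\in H}H^*(X^a)$, respectively $\bigoplus_{a\in H}K(X^a)$.
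\end{thm}

For $a=b=1$ this is the usual classical limit. For central $a$ and $b$ we have $Z=X$ and $\cR=0$, and we recover the classical terms produced by the action of the center. The theorem also applies in types $E_8$, $F_4$ and $G_2$, where the center is trivial.

\begin{cor}\label{coralcove}
\mbox{}
\begin{enumerate}
\item For $X=G/B$, the pair $(\bw,d)$ is tight if and only if
$$-d\in w_1^{-1}A+w_2^{-1}A+w_3^{-1}A.$$
In this case the admissible triple can be chosen in $T$.
\item If $\mathcal{E}=0$ for an admissible triple such that some $\theta(a_j)$ lies in the interior of $A$, then $N_d(\bw)$ and $I_d(\bw)$ belong to $\{0,1\}$.
\end{enumerate}
\end{cor}

\begin{proof}
The condition in (1) is clearly necessary. If it holds, then $-d=\sum_jw_j^{-1}\theta_j$ for some rational points $\theta_j\in A$. The elements $a_j=e(w_j^{-1}\theta_j)$ have product $e(-d)=1$, and $\theta(a_j)=\theta_j$. In (2), $X^{a_j}$ is finite and $Y_{a_j}^{w_j}$ is one point. Thus $Z$ is finite, and at most one of its points contributes to Theorem \ref{thmmain} (2). Every factor restricts to $0$ or $1$ at that point.
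\end{proof}

\subsection{Comparison with equivariant sections on a branched cover}\label{subseccover}
The construction in this subsection follows \cite{TeWo,BaSe}. We give the details because the points $\theta(a_j)$ may lie on any wall of $A$.

Fix an admissible triple $\ba$ and put $\theta_j=\theta(a_j)$. Choose $k_j\in G$ with $a_j=k_je(\theta_j)k_j^{-1}$, and choose $m\geq2$ with all $m\theta_j\in Q^\vee$. The triangle group
$$\Pi=\langle\gamma_1,\gamma_2,\gamma_3\mid\gamma_j^m=\gamma_1\gamma_2\gamma_3=1\rangle$$
acts on a simply connected Riemann surface $\widetilde C$ with quotient $\PP^1$. The generator $\gamma_j$ fixes a point $c_j$ over $p_j$. There is a coordinate $s$ at $c_j$ such that $\gamma_j$ multiplies $s$ by $\exp(2\pi\sqrt{-1}/m)$, and then $z=s^m$ is a coordinate at $p_j$.

Let $\Pi_0$ be the commutator subgroup and $\Gamma=\Pi/\Pi_0\cong(\Z/m)^2$. Each $\gamma_j$ has order $m$ in $\Gamma$, so $\Pi_0$ acts freely. We obtain a smooth projective curve $C=\widetilde C/\Pi_0$ and a $\Gamma$-cover $\pi:C\to\PP^1$. Let $\gamma_j$ act on $G$ by left multiplication by $a_j$. Then
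$$\cP_0=(\widetilde C\times G)/\Pi_0$$
is a $\Gamma$-equivariant principal $G$-bundle on $C$.

Fix a fourth point $p_0\in\PP^1$. A \emph{modification} of $\cP_0$ is a $\Gamma$-equivariant $G$-bundle $\cP$, identified with $\cP_0$ away from $\pi^{-1}(p_0)$. It descends to a $G$-bundle on $\PP^1\setminus\{p_1,p_2,p_3\}$. Near $c_j$ the map
$$(s,g)\mapsto\big(s^m,\ s^{m\theta_j}k_j^{-1}g\big)$$
is $\gamma_j$-invariant, so it trivializes the descended bundle on a punctured disc at $p_j$. Using these trivializations we extend the bundle to a $G$-bundle $E(\cP)$ on $\PP^1$. We equip its fiber at each $p_j$ with the flag $B^-$.

For a $G$-bundle $E$ on a curve, let $E(X)$ be the associated bundle with fiber $X$. A section of $E(X)$ has a degree in $H_2(X,\Z)$, defined by means of the line bundles associated with the $L_i$.

\begin{lemma}\label{lemmadictionary}
Let $\cP$ be a modification of $\cP_0$ and $E=E(\cP)$. Pullback away from $p_1,p_2,p_3$ gives a bijection $x\mapsto f$ from the sections of $E(X)$ to the $\Gamma$-equivariant sections of $\cP(X)$. We have
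$$x(p_j)\in B^-w_jP/P\iff f(c_j)\in k_jB_{\theta_j}w_jP/P.$$
If this holds for all $j$, then $\deg f=|\Gamma|\big(\deg x+\sum_j[w_j^{-1}\theta_j]\big)$.
\end{lemma}

\begin{proof}
Near a marked point, whose index we omit, the two sections are related by $f(s)=k\,s^{-m\theta}x(s^m)$. Since $X$ is projective, one of them extends over the puncture if and only if the other does. This gives the bijection.

Suppose that $x(0)\in B^-wP/P$. Then $x(z)=g(z)wP$ for a holomorphic map $g$ with $g(0)\in B^-$. Hence $f(s)=k\,\tilde g(s)wP$, where $\tilde g(s)=s^{-m\theta}g(s^m)s^{m\theta}$. Factor $g$ in the big cell $B^-B$ into an element of $T$ and elements of root subgroups. Conjugation multiplies the coordinate of the root $\beta$ by $s^{-m\beta(\theta)}$. For $\beta<0$ this exponent is nonnegative. For $\beta>0$ the coordinate is divisible by $s^m$, and $\beta(\theta)\leq1$. So $\tilde g$ is holomorphic at $0$, and only the roots in \eqref{eqborel} survive there. Thus $f(0)\in kB_\theta wP/P$. The converse follows, because the orbits on each side are disjoint and those on the left cover $X$.

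Let $v\in V_{\omega_i}$ be a nonzero vector of weight $w\omega_i$. Then $g(z)v$ is a local generator of $x^*L_i^{-1}$. Its pullback is $s^{-m\,\omega_i(w^{-1}\theta)}$ times the local generator $k\tilde g(s)v$ of $f^*L_i^{-1}$. There are $|\Gamma|/m$ points of $C$ over each $p_j$, and the degree formula follows.
\end{proof}

By a \emph{stable section} of $\cP(X)$ we mean a stable map to $\cP(X)$ which has the same genus as $C$ and has degree one over $C$. It consists of a section, together with trees of rational curves lying in fibers. For an algebraic family of bundles, the stable sections of a fixed degree form a projective moduli space over the base \cite{FuPa}. The sections form an open subscheme of it.

\begin{lemma}\label{lemmaunitary}
\mbox{}
\begin{enumerate}
\item Every stable section of $\cP_0(X)$ has effective degree. If its degree is zero, then it is a section given by a constant map $\widetilde C\to X$. In particular, the $\Gamma$-equivariant sections of degree zero are the points of $Z$.
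\item Let $\mathcal{U}$ be the flat bundle on $C$ defined by a unitary representation $U$ of $H$. Then $H^0(C,\mathcal{U})^\Gamma=U^H$ and $\dim H^1(C,\mathcal{U})^\Gamma=h(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $L_i$ has a $K$-invariant metric with semipositive curvature, and the sum of these curvature forms is a K\"ahler form on $X$. The bundle $\cP_0$ is flat with monodromy in $K$. So the degrees of a section are the integrals of the pullbacks of these forms. They are nonnegative, and they all vanish only for a constant map. Each nonconstant curve in a fiber adds a nonzero effective class.

(2) The squared norm of a holomorphic section of $\mathcal{U}$ is subharmonic, hence constant, and so the section is flat. This computes $H^0$. The vector bundle $(\pi_*\mathcal{U})^\Gamma$ on $\PP^1$ is generated near $p_j$ by the sections $s^{m\mu}u$, where $a_ju=\exp(2\pi\sqrt{-1}\mu)u$ and $0\leq\mu<1$. It therefore has rank $\dim U$ and degree $-\sum_j\age_U(a_j)$. The Riemann-Roch theorem now gives $H^1$.
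\end{proof}

For $y\in Z$, let $\mathcal{T}_y$ be the flat bundle defined by the representation $T_yX$. It is the normal bundle of the section $y$. By part (2) of the lemma,
\begin{equation}\label{eqtangent}
H^0(C,\mathcal{T}_y)^\Gamma=T_yZ,\qquad H^1(C,\mathcal{T}_y)^\Gamma\cong\cR_y,
\end{equation}
and the second identification is an isomorphism of vector bundles on $Z$.

\subsection{Proof of theorems}
We deform $\cP_0$ until $E(\cP)$ becomes the trivial bundle with three general flags, and we determine which constant sections survive.

\subsubsection{Preliminary propositions}
We keep the notation of section \ref{subseccover}. Let $\Omega$ be as in Proposition \ref{propgeneral}.

\begin{prop}\label{propfamily}
There is an algebraic family $\cP_\xi$ of modifications, parametrized by a vector space $S$ and equal to $\cP_0$ at the origin, with the following properties.
\begin{enumerate}
\item The Kodaira-Spencer map $S=T_0S\to H^1(C,\ad\cP_0)^\Gamma$ is surjective.
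\item For $\xi$ in a dense open subset $S^\circ\subset S$, the bundle $E(\cP_\xi)$ is trivial and its triple of flags lies in $\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $t$ be a coordinate at $p_0$. The cover $\pi$ is unramified there, so modifying $\cP_0$ is the same as modifying $E_0=E(\cP_0)$ at $p_0$. Trivialize $E_0$ on the affine line $\PP^1\setminus\{p_0\}$ and on the formal disc at $p_0$. Then $E_0$ is given by a loop $\phi_0\in G(\C(\!(t)\!))$, and every other loop gives a modification.

The group $G$ is generated by its root subgroups. By interpolation, there is a morphism $\PP^1\setminus\{p_0\}\to G$ with any prescribed values at $p_1,p_2,p_3$. We may therefore choose the trivialization on the affine line so that the three flags form a point of $\Omega$. The loop $1$ then gives the trivial bundle with these flags.

As $G$ is simply connected, $G(\C(\!(t)\!))$ is also generated by root subgroups. Thus $\phi_0^{-1}=\exp(\eta_1)\cdots\exp(\eta_l)$ with nilpotent elements $\eta_i\in\mathfrak{g}(\!(t)\!)$, where $\mathfrak{g}=\operatorname{Lie}G$. The natural map $\mathfrak{g}(\!(t)\!)/\mathfrak{g}[\![t]\!]\to H^1(C,\ad\cP_0)^\Gamma$ is surjective, since $C\setminus\pi^{-1}(p_0)$ is affine. Nilpotent elements span $\mathfrak{g}$, so we can choose nilpotent $\eta_{l+1},\dots,\eta_r\in\mathfrak{g}(\!(t)\!)$ whose images span the target. Take $S=\C^r$ and the loops
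$$\phi_0\exp(\xi_1\eta_1)\cdots\exp(\xi_r\eta_r).$$
Then (1) holds. The condition in (2) is open, because the trivial bundle on $\PP^1$ is rigid and $\Omega$ is open and $G$-stable. It holds at $\xi=(1,\dots,1,0,\dots,0)$.
\end{proof}

For $y\in Z$, the $H$-equivariant surjection $\mathfrak{g}\to T_yX$ induces a surjection $H^1(C,\ad\cP_0)^\Gamma\to\cR_y$. Hence each $\xi\in S$ defines a section $o_\xi$ of $\cR$, and these sections generate $\cR$.

\begin{prop}\label{propdeform}
Suppose that $o_\xi$ is transverse to the zero section. Then there are an open neighborhood $D$ of $0$ in $\mathbb{A}^1$ and a smooth projective morphism $\cW\to D$ with the following properties. The fiber $\cW_0$ is the zero locus of $o_\xi$ in $Z$. For $\eps\neq0$, the fiber $\cW_\eps$ is the scheme of $\Gamma$-equivariant sections of $\cP_{\eps\xi}(X)$ of degree zero. Evaluation at $c_1,c_2,c_3$ defines a morphism $\ev:\cW\to\prod_jX^{a_j}$, which is the diagonal map on $\cW_0$.
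\end{prop}

\begin{proof}
Consider the stable sections of degree zero of the bundles $\cP_{\eps\xi}(X)$, $\eps\in\mathbb{A}^1$. By Lemma \ref{lemmaunitary} (1), those over $\eps=0$ are sections. By properness, the same is true over a neighborhood $D$ of $0$. So the closed subscheme $\cZ$ of $\Gamma$-equivariant sections is projective over $D$. Its fiber $\cZ_0$ contains $Z$, and has the same points and tangent spaces by \eqref{eqtangent}. Since $Z$ is smooth, $\cZ_0=Z$ as schemes. The evaluation map is defined on $\cZ$, because the family of bundles is constant near the $c_j$.

Let $y\in Z$ and $r=\dim\cR_y$. The two spaces in \eqref{eqtangent} are the relative tangent and obstruction spaces of $\cZ\to D$ at $y$. Indeed, this is the deformation theory of the Hilbert scheme \cite[I.2]{Kollar}, and passing to $\Gamma$-invariants is exact. Consequently the completed local ring of $\cZ$ at $y$ is a quotient of $\widehat{\cO}_{Z,y}[\![\eps]\!]$ by an ideal with $r$ generators. As $\cZ_0=Z$, this ideal has the form $\eps J$, where $J$ has $r$ generators.

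Let $\cW\subset\cZ$ be the closed subscheme defined by the annihilator of $\eps$. It agrees with $\cZ$ over $\eps\neq0$, and at $y$ it is defined by $J$. It follows from this description that a morphism $Y\to Z$ from a local Artinian scheme factors through $\cW_0$ if and only if it extends to a morphism $Y\times\operatorname{Spec}\C[\eps]/(\eps^2)\to\cZ$ over $D$. The obstruction to this extension is the image of the Kodaira-Spencer class in the first cohomology of the normal bundle, which is the pullback of $o_\xi$ to $Y$. Thus $\cW_0$ is the zero scheme of $o_\xi$.

By assumption this zero scheme is smooth of codimension $r$. Since $J$ has $r$ generators, $\cW\to D$ is smooth along $\cW_0$. By properness it is smooth after shrinking $D$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thmmain}}
(1) Suppose that $N_d(\bw)$ or $I_d(\bw)$ is nonzero. Then $M^\circ(F)$ is nonempty for all $F\in\Omega$. By Proposition \ref{propfamily} and Lemma \ref{lemmadictionary}, the bundle $\cP_\xi(X)$ has a section of degree $|\Gamma|\mathcal{E}$ for every $\xi\in S^\circ$. By properness, $\cP_0(X)$ has a stable section of this degree. Lemma \ref{lemmaunitary} (1) shows that $\mathcal{E}$ is effective.

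(2) Put $\mathbf{X}=\prod_jX^{a_j}$. The group $\mathbf{B}=\prod_jk_jB_{\theta_j}k_j^{-1}$ has finitely many orbits on $\mathbf{X}$, and $\mathbf{Y}=\prod_jY_{a_j}^{w_j}$ is the closure of one of them. We may replace $k_j$ by any element of $k_jG_{\theta_j}$, and the centralizer of $a_j$ is transitive on each component of $X^{a_j}$. By Kleiman's theorem we can therefore choose the $k_j$ so that the diagonal map $Z\to\mathbf{X}$ is transverse to all $\mathbf{B}$-orbits. The inverse images of the orbits are then smooth.

With the $k_j$ fixed, take the family of Proposition \ref{propfamily}, and choose a general $\xi\in S^\circ$. The sections $o_\xi$ generate $\cR$. So by Bertini's theorem, $o_\xi$ is transverse to the zero section, both on $Z$ and on the inverse image of each orbit. Proposition \ref{propdeform} applies, and $\cW_0\to\mathbf{X}$ is transverse to all $\mathbf{B}$-orbits. This means that the morphism
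\begin{equation}\label{eqsmooth}
\mathbf{B}\times\cW\to\mathbf{X}\times D,\qquad(b,f)\mapsto\big(b\cdot\ev(f),\ \eps(f)\big)
\end{equation}
is smooth at all points with $\eps=0$. Its non-smooth locus is the product of $\mathbf{B}$ with a closed subset of $\cW$. After shrinking $D$, we may assume that \eqref{eqsmooth} is smooth, and that $\eps\xi\in S^\circ$ for all nonzero $\eps\in D$.

Let $\cV=\ev^{-1}(\mathbf{Y})$, and let $\cV^\circ$ be the inverse image of the open orbit in $\mathbf{Y}$. Then $\mathbf{B}\times\cV$ is smooth over $\mathbf{Y}\times D$. Schubert varieties have rational singularities. Hence $\cV\to D$ is flat, each fiber $\cV_\eps$ has rational singularities, and $\cV_\eps^\circ$ is dense in $\cV_\eps$. In particular, $\chi(\cO_{\cV_\eps})$ and the number of isolated points of $\cV_\eps$ do not depend on $\eps$. By transversality, the classes of $\cV_0$ in $H^*(Z)$ and $K(Z)$ are
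$$c_{\mathrm{top}}(\cR)\prod_j\tau_{a_j}^{w_j}\qquad\text{and}\qquad\lambda_{-1}(\cR^\vee)\prod_j\cO_{a_j}^{w_j}.$$
So these two numbers are the right-hand sides in the theorem.

Finally, fix a nonzero $\eps\in D$. The bundle $E(\cP_{\eps\xi})$ is trivial, with flags $F\in\Omega$. Since $\mathcal{E}=0$, Lemma \ref{lemmadictionary} gives a bijection between $M^\circ(F)$ and $\cV_\eps^\circ$. A map of degree $d$ is determined by its values at sufficiently many fixed points of $\PP^1\setminus\{p_1,p_2,p_3\}$. Evaluation at these points gives injective morphisms from $M^\circ(F)$ and from $\cV_\eps^\circ$ to a power of $X$, with the same image. Thus the components of $M(F)$ and those of $\cV_\eps$ correspond birationally. The two varieties therefore have the same number of isolated points. Both are projective with rational singularities, so they also have the same $\chi(\cO)$. We conclude by Proposition \ref{propgeneral}. \qed

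\subsubsection{Proof of Theorem \ref{thmring}}
We give the argument in $K$-theory; the one in cohomology is identical. Put $c=(ab)^{-1}$, and let $\gamma\in K(X^c)=K(X^{ab})$. If $\alpha,\beta,\gamma$ are Schubert classes, then
$$\langle\!\langle\Psi_a(\alpha),\Psi_b(\beta),\Psi_c(\gamma)\rangle\!\rangle=\sum_dI_d(\bw)\,q^{\mathcal{E}}.$$
By Theorem \ref{thmmain} and the projection formula, this series lies in $\Lambda$, and its constant term is $\chi(X^{ab},(\alpha\circ\beta)\gamma)$.

Next apply Theorem \ref{thmmain} to the triple $(ab,1,c)$, for which $Z=X^{ab}$ and $\cR=0$. It shows that $\langle\!\langle\Psi_{ab}(\delta),1,\Psi_c(\gamma)\rangle\!\rangle$ lies in $\Lambda$ and has constant term $\chi(X^{ab},\delta\gamma)$. The Euler pairing of a flag variety is unimodular. Hence $\langle\!\langle\cdot,1,\cdot\rangle\!\rangle$ is a perfect $\Lambda$-valued pairing between $\mathcal{F}_{ab}$ and $\mathcal{F}_c$. By \eqref{eqproduct}, the product $\Psi_a(\alpha)\star\Psi_b(\beta)$ lies in $\mathcal{F}_{ab}$ and is congruent to $\Psi_{ab}(\alpha\circ\beta)$. The statement about finite subgroups follows at once. \qed

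\section{Application: a positive rule for tight invariants in type $A$}

From now on $G=SL(n,\C)$. The alcove $A$ consists of the sequences $\theta(1)\geq\dots\geq\theta(n)\geq\theta(1)-1$ with sum zero, and $w^{-1}\theta$ is the sequence $i\mapsto\theta(w(i))$. We write $c_{u,v}^w$ for the classical structure constants of a flag variety.

\subsection{Statement of the rule}
Let $X=F\ell_n$. The degree $d$ is the vector with entries $d_i-d_{i-1}$. In a solution of \eqref{eqtight} the means of the three sequences add up to zero, so we may subtract from each sequence its mean. By Corollary \ref{coralcove} (1), the definition of tightness in the introduction agrees with the general one.

\begin{defn}\label{defdata}
Fix a rational solution of \eqref{eqtight}, and put $\lambda_j(i)=\theta_j(w_j(i))$.
\begin{enumerate}
\item Let $\mathcal{B}_j$ be the partition of $\{1,\dots,n\}$ according to the value of $\lambda_j(i)$ modulo $\Z$. Let $\mathcal{B}$ be the common refinement of $\mathcal{B}_1,\mathcal{B}_2,\mathcal{B}_3$.
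\item For $I\in\mathcal{B}_j$, let $\pi_{j,I}\in S_{|I|}$ be the permutation whose entries are in the same relative order as the numbers $w_j(i)+n\lambda_j(i)$, $i\in I$. Let $x_I$ be the list of variables $x_i$, $i\in I$. Both lists are ordered by increasing $i$.
\item Let $O$ be the set of pairs $i<i'$ with $\sum_j\{\lambda_j(i)-\lambda_j(i')\}=2$, where braces denote the fractional part.
\item Let $S_{\mathcal{B}}\subset S_n$ be the subgroup preserving each block of $\mathcal{B}$. Put
$$\partial_{\mathcal{B}}f=\frac{\sum_{v\in S_{\mathcal{B}}}\operatorname{sgn}(v)\,v(f)}{\prod(x_i-x_{i'})},$$
where the product is over the pairs $i<i'$ lying in a common block of $\mathcal{B}$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thmformula}
If $(\bw,d)$ is tight and $\sum_j\ell(w_j)=\binom n2+2\sum_id_i$, then
$$N_d(\bw)=\partial_{\mathcal{B}}\Big(\prod_{(i,i')\in O}(x_i-x_{i'})\ \prod_{j=1}^3\ \prod_{I\in\mathcal{B}_j}\mathfrak{S}_{\pi_{j,I}}(x_I)\Big).$$
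\end{thm}

\begin{thm}\label{thmpositive}
Every tight Gromov-Witten invariant of a $k$-step flag variety of type $A$ is an explicit sum of products of classical structure constants of flag varieties with at most $k$ steps. The function which equals $N_d(\bw)$ on tight data for $F\ell_n$, and equals $0$ on all other data, belongs to $\#\mathrm{P}$.
\end{thm}

The sum is constructed in section \ref{subsecproofA} from an admissible triple of energy zero. For $k\leq3$ each factor counts puzzles \cite{BKPT,KZJ}, so the tight invariants count tuples of puzzles.

\begin{example}
Let $n=8$, $d=(1,1,1,1,1,0,0)$ and
$$w_1=57132468,\qquad w_2=73845162,\qquad w_3=51376248.$$
A solution of \eqref{eqtight} is
$$\theta_1=\theta_3=\big(\tfrac12,\tfrac12,\tfrac12,\tfrac12,0,0,0,0\big),\qquad\theta_2=\big(0,0,-\tfrac12,-\tfrac12,-\tfrac12,-\tfrac12,-1,-1\big).$$
The data of Definition \ref{defdata} are as follows.
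\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$j$ & blocks $I$ of $\mathcal{B}_j$ & $\pi_{j,I}$ & $\mathfrak{S}_{\pi_{j,I}}(x_I)$\\ \hline\hline
$1$ & $\{1,2,7,8\}$, $\{3,4,5,6\}$ & $1324$, $1324$ & $x_1+x_2$, \ $x_3+x_4$\\ \hline
$2$ & $\{1,3,6,8\}$, $\{2,4,5,7\}$ & $1234$, $1234$ & $1$, \ $1$\\ \hline
$3$ & $\{1,4,5,8\}$, $\{2,3,6,7\}$ & $1324$, $1324$ & $x_1+x_4$, \ $x_2+x_3$\\ \hline
\end{tabular}
\end{center}
The set $O$ is empty, and $\mathcal{B}$ has the blocks $\{1,8\},\{2,7\},\{3,6\},\{4,5\}$. Hence $N_d(\bw)$ is the coefficient of $x_1x_2x_3x_4$ in
$$(x_1+x_2)(x_2+x_3)(x_3+x_4)(x_4+x_1),$$
which is $2$.

A solution with central $a_j$ would give integers $0\leq t_j\leq7$ such that the number $d_i-d_{i-1}+\#\{j\mid w_j(i)\leq t_j\}$ does not depend on $i$. The indices $i=1,8$ force this number to be $1$, so $t_1+t_2+t_3=8$. They also give $t_1,t_3\leq4$ and $2\leq t_2\leq6$. The indices $i=7,2$ then leave only $(t_1,t_2,t_3)=(2,6,0)$ and $(2,2,4)$, which fail at $i=5$ and $i=3$ respectively. So the center does not carry this invariant to degree zero.
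\end{example}

\subsection{Proof of the rule}\label{subsecproofA}

\subsubsection{Proof of Theorem \ref{thmformula}}
Adding constants to the $\theta_j$ does not change Definition \ref{defdata}, so we may assume that $\theta_j\in A$. Apply Theorem \ref{thmmain} to the diagonal matrices $a_j=e(\lambda_j)$, with $k_j$ a representative of $w_j^{-1}$. Let $\mathcal{L}_1,\dots,\mathcal{L}_n$ be the tautological subquotient line bundles, and $x_i=-c_1(\mathcal{L}_i)$.

The eigenspaces of $a_j$ are the coordinate subspaces $\C^I$, $I\in\mathcal{B}_j$. The variety $Y_{a_j}^{w_j}$ is the closure of the orbit of the standard flag under $w_j^{-1}B_{\theta_j}w_j$. It lies in the component $\prod_{I\in\mathcal{B}_j}F\ell(\C^I)$ of $X^{a_j}$ through that flag. Let $i<i'$ belong to $I$. By \eqref{eqborel}, the direction $\Hom(\mathcal{L}_i,\mathcal{L}_{i'})$ is normal to the orbit exactly when either $\lambda_j(i)=\lambda_j(i')$ and $w_j(i)>w_j(i')$, or $\lambda_j(i)=\lambda_j(i')+1$. These pairs are the inversions of $\pi_{j,I}$. A Borel subgroup containing $T$ is determined by its roots. Hence $Y_{a_j}^{w_j}$ is a translate of the product of the Schubert varieties indexed by the $\pi_{j,I}$, and
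$$\tau_{a_j}^{w_j}=\prod_{I\in\mathcal{B}_j}\mathfrak{S}_{\pi_{j,I}}(x_I)$$
on this component.

A point of $Z$ lies in all three of these components if and only if each $a_j$ acts on each $\mathcal{L}_i$ by its $i$-th diagonal entry. Such points form the single component $\prod_{I\in\mathcal{B}}F\ell(\C^I)$ of $Z$. On it, $TX$ is filtered by the line bundles $\Hom(\mathcal{L}_i,\mathcal{L}_{i'})$, $i<i'$, and $a_j$ acts on such a line with age $\{\lambda_j(i)-\lambda_j(i')\}$. The three ages add up to $0$, $1$ or $2$, and the corresponding values of $h$ are $0$, $0$ and $1$. Therefore $c_{\mathrm{top}}(\cR)=\prod_O(x_i-x_{i'})$.

It remains to compare degrees. For $i<i'$, the description of the normal directions above gives
$$\lambda_j(i)-\lambda_j(i')+\delta_j=\{\lambda_j(i)-\lambda_j(i')\}+\delta_j'.$$
Here $\delta_j\in\{0,1\}$ records whether the pair is an inversion of $w_j$, and $\delta'_j\in\{0,1\}$ records whether it gives an inversion of some $\pi_{j,I}$. Summing over all $j$ and all pairs, and using \eqref{eqtight}, we get
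$$-2\sum_id_i+\sum_j\ell(w_j)=\binom n2-\sum_{I\in\mathcal{B}}\binom{|I|}2+|O|+\sum_{j,I}\ell(\pi_{j,I}).$$
So the degree of the integrand equals the dimension of the component, and its integral is given by $\partial_{\mathcal{B}}$. \qed

\subsubsection{Direct sums of flags}
In this paragraph a flag is a chain of $k$ subspaces, with repetitions allowed. For flags $y$ in $M$ and $y'$ in $M'$, put
$$\mathcal{N}(y,y')=\Hom(M,M')/\{\phi\mid\phi(y_l)\subset y'_l\text{ for all }l\}.$$
Thus $\mathcal{N}(y,y)$ is the tangent space of the flag variety at $y$. Let $F_i$ be a variety of flags in $M_i$, for $1\leq i\leq r$. Taking direct sums defines an embedding $\iota$ of $F_1\times\dots\times F_r$ into a variety of flags in $M_1\oplus\dots\oplus M_r$. We order a basis of this sum block by block, and we identify Schubert indices with coordinate flags. Part (1) of the next lemma goes back to Bergeron and Sottile \cite{BeSo}.

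\begin{lemma}\label{lemmasum}
Let $u=\iota(\mathrm{id},\dots,\mathrm{id})$.
\begin{enumerate}
\item For every Schubert class $\sigma^\pi$ we have
$$\iota^*\sigma^\pi=\sum_{v_1,\dots,v_r}c_{\pi,u}^{\iota(v_1,\dots,v_r)}\ \sigma^{v_1}\otimes\dots\otimes\sigma^{v_r}.$$
\item If $r=2$, then $\iota^*\sigma^u$ is the top Chern class of the bundle with fiber $\mathcal{N}(y^{(2)},y^{(1)})$ at $(y^{(1)},y^{(2)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbit of $u$ under the block lower triangular matrices is a smooth open subset of $X^u$. It contains the image of $\iota$, and its normal space at $\iota(y^{(1)},\dots,y^{(r)})$ is $\bigoplus_{i>i'}\mathcal{N}(y^{(i)},y^{(i')})$. This proves (2).

Let $v=\iota(v_1,\dots,v_r)$, and write $X_v$ for the closure of its $B$-orbit. The same decomposition of the tangent space gives $\ell(v)=\ell(u)+\sum_i\ell(v_i)$. The Richardson variety $X_v\cap X^u$ is irreducible of dimension $\sum_i\ell(v_i)$, and it contains $\iota(\prod_iX_{v_i})$. The two varieties are therefore equal. The integral of $\sigma^\pi$ over them is $c_{\pi,u}^v$, which proves (1).
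\end{proof}

\subsubsection{Proof of Theorem \ref{thmpositive}}
Let $\ba$ be an admissible triple of energy zero. Decompose $\C^n=\bigoplus_iU_i\otimes M_i$, where the $U_i$ are distinct irreducible representations of $H$. The flags fixed by $H$ are the sums $\bigoplus_iU_i\otimes y^{(i)}$, with $y^{(i)}$ a flag in $M_i$. So every component of $Z$ is a product $\prod_iF_i$ of flag varieties with at most $k$ steps. On such a component,
$$\cR=\bigoplus_{i,i'}\mathcal{N}(y^{(i)},y^{(i')})^{\oplus h(\Hom(U_i,U_{i'}))}.$$
Each eigenspace of $a_j$ is a direct sum of copies of the $M_i$, and the flag induced on it is the corresponding sum of copies of the $y^{(i)}$.

By Lemma \ref{lemmasum} (2), the integrand of Theorem \ref{thmmain} on this component is either zero or a product of pullbacks of Schubert classes under direct sum maps. Expand each factor by Lemma \ref{lemmasum} (1). What remains is a product of Schubert classes on each $F_i$, and we integrate it by multiplying one class at a time. This expresses $N_d(\bw)$ as a sum of products of classical structure constants.

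For $F\ell_n$, linear programming decides in polynomial time whether \eqref{eqtight} has a solution in the required range, and it finds a rational solution if there is one. In this case the $U_i$ are one-dimensional, only one component of $Z$ contributes, and each multiplicity $h$ is at most $1$. Hence each term of the sum is a product of polynomially many structure constants for symmetric groups of degree at most $n$. The terms are indexed by lists of polynomially many permutations. By \cite[Theorem 1.1]{HoYi}, the function $(u,v,w)\mapsto c_{u,v}^w$, with permutations given in one-line notation, belongs to $\#\mathrm{P}$. The class $\#\mathrm{P}$ is closed under sums and products of this kind. \qed

\subsection{Specialization to complex Grassmannians}
Let $X=Gr(k,n)$. We index Schubert classes by the subsets $I=\{w(1),\dots,w(k)\}$ of $\{1,\dots,n\}$. With $\theta_j=\theta(a_j)$, the energy is the single number
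$$\mathcal{E}=d+\sum_{j=1}^3\ \sum_{i\in I_j}\theta_j(i).$$
Thus an invariant is tight exactly when its multiplicative Horn inequality $\mathcal{E}\geq0$ is an equality for some admissible triple. By Theorem \ref{thmpositive}, it is then a sum of products of ordinary Littlewood-Richardson coefficients. The next example shows that tightness is a real restriction.

\begin{example}\label{exnontight}
In $Gr(7,14)$, take $d=1$ and $I_1=I_2=I_3=\{1,3,\dots,13\}$. For $\theta\in A$ we have
$$\sum_{i\in I_j}\theta(i)=\frac12\sum_{l=1}^7\big(\theta(2l-1)-\theta(2l)\big)\geq0.$$
So the energy is always at least $1$. By Belkale's quantum Horn theorem \cite{Bel2}, the invariant is nonzero if and only if there are three matrices in $SU(7)$ with product one, each having all the seventh roots of unity as eigenvalues. The diagonal matrix of these roots in cyclic order, the cyclic permutation matrix, and the inverse of their product form such a triple. Hence this invariant is nonzero and not tight.
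\end{example}

\section*{Appendix: The lowest term of a quantum product on a Grassmannian}

As an illustration of Theorem \ref{thmring}, we reprove a theorem of Belkale \cite{Bel1} and Postnikov \cite{Post}. The argument applies equally to quantum $K$-theory. For a $k$-element subset $I\subset\{1,\dots,n\}$ and $0\leq t\leq n$, put $I(t)=\#\{i\in I\mid i\leq t\}$. We extend this function to $\Z$ by $I(t+n)=I(t)+k$, and we write $I+t$ for the translate of $I$ modulo $n$.

\begin{thmA}
Let $I$ and $J$ be $k$-element subsets. Choose $0\leq t<n$ such that $d=k-I(t)-J(n-t)$ is as large as possible. Then in $QH^*(Gr(k,n))$,
$$\sigma^I\star\sigma^J=q^d\,\sigma^{I-t}\cup\sigma^{J+t}+(\text{terms of higher order in }q),$$
and $\sigma^{I-t}\cup\sigma^{J+t}\neq0$. The same holds for the classes $\cO^I$ in $QK(Gr(k,n))$.
\end{thmA}

\begin{proof}
Let $\omega_t^\vee$ be the $t$-th fundamental coweight, with $\omega_0^\vee=\omega_n^\vee=0$. The elements $a=e(\omega_t^\vee)$ and $b=e(\omega_{n-t}^\vee)$ are central and inverse to each other. So the orbifold product is the ordinary product on $X$. By \eqref{eqborel}, $B_{\omega_t^\vee}$ is the group of lower triangular matrices for the order $t+1,\dots,n,1,\dots,t$. Hence $\tau_a^I=\sigma^{I-t}$, and likewise $\tau_b^J=\sigma^{J+t}$. The exponents of $q$ in $\Psi_a(\tau_a^I)$ and $\Psi_b(\tau_b^J)$ are $I(t)-tk/n$ and $J(n-t)-(n-t)k/n$. Their sum is $-d$, and the formula follows from Theorem \ref{thmring}.

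The product of the Schubert classes indexed by $I'$ and $J'$ is nonzero if and only if $I'(l)+J'(n-l)\geq k$ for all $l$. For $I'=I-t$ and $J'=J+t$, the left-hand side is
$$k+\big(I(t+l)+J(n-t-l)\big)-\big(I(t)+J(n-t)\big).$$
This is at least $k$, by the choice of $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AgWo} S. Agnihotri and C. Woodward, \emph{Eigenvalues of products of unitary matrices and quantum Schubert calculus}, Math. Res. Lett. 5 (1998).

\bibitem{BaSe} V. Balaji and C. S. Seshadri, \emph{Moduli of parahoric $\mathcal{G}$-torsors on a compact Riemann surface}, J. Algebraic Geom. 24 (2015).

\bibitem{Bel1} P. Belkale, \emph{Transformation formulas in quantum cohomology}, Compos. Math. 140 (2004).

\bibitem{Bel2} P. Belkale, \emph{Quantum generalization of the Horn conjecture}, J. Amer. Math. Soc. 21 (2008).

\bibitem{BeSo} N. Bergeron and F. Sottile, \emph{Schubert polynomials, the Bruhat order, and the geometry of flag manifolds}, Duke Math. J. 95 (1998).

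\bibitem{BCMP} A. S. Buch, P.-E. Chaput, L. C. Mihalcea and N. Perrin, \emph{Finiteness of cominuscule quantum $K$-theory}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

\bibitem{BKPT} A. S. Buch, A. Kresch, K. Purbhoo and H. Tamvakis, \emph{The puzzle conjecture for the cohomology of two-step flag manifolds}, J. Algebraic Combin. 44 (2016).

\bibitem{BKT} A. S. Buch, A. Kresch and H. Tamvakis, \emph{Gromov-Witten invariants on Grassmannians}, J. Amer. Math. Soc. 16 (2003).

\bibitem{BuMi} A. S. Buch and L. C. Mihalcea, \emph{Quantum $K$-theory of Grassmannians}, Duke Math. J. 156 (2011).

\bibitem{CMP1} P.-E. Chaput, L. Manivel and N. Perrin, \emph{Quantum cohomology of minuscule homogeneous spaces}, Transform. Groups 13 (2008).

\bibitem{CMP2} P.-E. Chaput, L. Manivel and N. Perrin, \emph{Affine symmetries of the equivariant quantum cohomology ring of rational homogeneous spaces}, Math. Res. Lett. 16 (2009).

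\bibitem{ChRu} W. Chen and Y. Ruan, \emph{A new cohomology theory of orbifold}, Comm. Math. Phys. 248 (2004).

\bibitem{FaGo} B. Fantechi and L. G\"ottsche, \emph{Orbifold cohomology for global quotients}, Duke Math. J. 117 (2003).

\bibitem{FuPa} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997.

\bibitem{GHK} R. Goldin, T. S. Holm and A. Knutson, \emph{Orbifold cohomology of torus quotients}, Duke Math. J. 139 (2007).

\bibitem{HoYi} R. Hodges and H. Yin, \emph{The weight of three flags}, arXiv:2612.45309.

\bibitem{HuLi} Y. Huang and C. Li, \emph{On equivariant quantum Schubert calculus for $G/P$}, arXiv:1506.00872.

\bibitem{JKK} T. J. Jarvis, R. Kaufmann and T. Kimura, \emph{Stringy $K$-theory and the Chern character}, Invent. Math. 168 (2007).

\bibitem{KZJ} A. Knutson and P. Zinn-Justin, \emph{Schubert puzzles and integrability I: invariant trilinear forms}, Commun. Amer. Math. Soc. 6 (2026).

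\bibitem{Kollar} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{Lam} T. Lam, \emph{A combinatorial rule for Schubert multiplication}, arXiv:2612.22673.

\bibitem{LeLi1} N. C. Leung and C. Li, \emph{Functorial relationships between $QH^*(G/B)$ and $QH^*(G/P)$}, J. Differential Geom. 86 (2010).

\bibitem{LeLi2} N. C. Leung and C. Li, \emph{Classical aspects of quantum cohomology of generalized flag varieties}, Int. Math. Res. Not. (2012).

\bibitem{McTo} D. McDuff and S. Tolman, \emph{Topological properties of Hamiltonian circle actions}, Int. Math. Res. Pap. (2006).

\bibitem{Post} A. Postnikov, \emph{Affine approach to quantum Schubert calculus}, Duke Math. J. 128 (2005).

\bibitem{Seidel} P. Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. 7 (1997).

\bibitem{SpTe} H. Spink and V. Tewari, \emph{A nonnegative formula for Schubert structure constants}, arXiv:2612.18835.

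\bibitem{TeWo} C. Teleman and C. Woodward, \emph{Parabolic bundles, products of conjugacy classes and Gromov-Witten invariants}, Ann. Inst. Fourier 53 (2003).

\end{thebibliography}

\end{document}
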